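\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\title{A short proof of the bounds on the bipartite independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $f(n,\Delta)$ be the size of the largest bi-hole that can be guaranteed in an $n\times n$ bipartite graph whose degrees in one part are at most $\Delta$. Axenovich, Sereni, Snyder and Weber proved that $f(n,\Delta)$ lies between $\frac12\frac{\log\Delta}{\Delta}n$ and $8\frac{\log\Delta}{\Delta}n$ when $\Delta$ is large and $n$ is large in terms of $\Delta$. We give a short proof with no auxiliary lemmas. The lower bound comes from repeatedly picking a vertex of smallest degree, and the upper bound from one union bound for $\Delta$ random perfect matchings. The proof gives
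\[
(1-o(1))\frac{\log\Delta}{\Delta}(n-\Delta)\le f(n,\Delta)<2\,\frac{\log\Delta}{\Delta}\,n
\]
as $\Delta\to\infty$, uniformly over all $n\ge\Delta$.
\end{abstract}

\section{Introduction}\label{sec:intro}

To find a large independent set in an $n$-vertex graph of maximum degree $\Delta$, one picks a vertex, discards its neighbors, and repeats. This produces at least $n/(\Delta+1)$ vertices, and disjoint cliques show that no more can be promised. In the bipartite version of the question the independent set has to meet the two parts equally, and the answer gains a logarithmic factor. The point of this note is that picking a vertex and discarding its neighbors still suffices.

Let $G=(A\cup B,E)$ be an $n\times n$ bipartite graph, meaning that $|A|=|B|=n$. Sets $X\subseteq A$ and $Y\subseteq B$ form a \emph{bi-hole} of size $k$ if each has $k$ elements and no edge joins them. All logarithms are natural.

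\begin{definition}
Among the $n\times n$ bipartite graphs in which all vertices of $A$ have degree at most $\Delta$, take one whose largest bi-hole is as small as possible, and call the size of that bi-hole $f(n,\Delta)$. Define $f^*(n,\Delta)$ in the same way, with the degree bound imposed on both parts.
\end{definition}

Clearly $f(n,\Delta)\le f^*(n,\Delta)$, so it is enough to bound $f$ from below and $f^*$ from above.

\begin{theorem}\label{thm:lower}
For every $c\in(0,1)$ there is an integer $\Delta_0$ such that, whenever $n\ge\Delta\ge\Delta_0$,
\[
f(n,\Delta)\ge c\cdot\frac{\log\Delta}{\Delta}\,(n-\Delta).
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
For all integers $\Delta\ge4$ and $n\ge1$,
\[
f^*(n,\Delta)<2\cdot\frac{\log\Delta}{\Delta}\,n.
\]
\end{theorem}

Take $c=3/4$ and note that $n-\Delta\ge 2n/3$ when $n\ge3\Delta$. This gives the following.

\begin{corollary}\label{cor:main}
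If $\Delta$ is sufficiently large and $n\ge3\Delta$, then
\[
\frac12\cdot\frac{\log\Delta}{\Delta}\,n\le f(n,\Delta)\le f^*(n,\Delta)<2\cdot\frac{\log\Delta}{\Delta}\,n.
\]
\end{corollary}

These statements contain the main result of Axenovich, Sereni, Snyder and Weber~\cite{ASSW}, namely Theorems~1.1 and~1.2 and their two corollaries in the arXiv version. There the lower bound with constant $1/2$ is proved for large $\Delta$ and $n>N_0(\Delta)\ge5\Delta\log\Delta$. The upper bound on $f$ is proved with constant $8$ for $\Delta\ge27$ and $n\ge\Delta/\log\Delta$, and the order of magnitude is shown to be the same for $f^*$. We do not treat their separate results on small $\Delta$ and on $\Delta=n-o(n)$.

Section~\ref{sec:related} compares our argument with earlier ones and says where its ideas come from. Section~\ref{sec:bounds} contains both proofs and can be read on its own. Section~\ref{sec:conclusions} discusses what remains open.

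\section{Related problems}\label{sec:related}

The lower bound in~\cite{ASSW} begins with the exact value of $f(n,2)$, found by analyzing the components of an auxiliary graph. The general case is reduced to this one by deleting a random subset of $B$ and estimating a hypergeometric probability. The upper bound starts from a binomial random graph with parts of size $2n$, and uses the inequalities of Chernoff and Markov to discard vertices of high degree. A further round of deletions is needed for $f^*$. Of these steps, we keep only the union bound over potential bi-holes.

\bigskip

Bi-holes have also been studied under the weaker assumption that the average degree is $d$. For large $d$ and $n\ge(1+\varepsilon)d$, Feige and Kogan~\cite{FK} found a bi-hole of size $\frac{\varepsilon}{2}\frac{\log d}{d}n$. As Kogan~\cite{Kog} points out, this earlier theorem is of the same kind as the lower bound in~\cite{ASSW}. Chakraborti~\cite{Cha} obtained the constant $1-o(1)$ for large $n$, by random sampling and concentration, and showed that it cannot exceed $2+o(1)$. So the leading constants in our theorems are known. For maximum degree, we reach the first without any randomness and the second without any concentration estimate. The deterministic vertex-deletion arguments of Ehard, Mohr and Rautenbach~\cite{EMR} and of Kogan~\cite{Kog} give bounds of order $n/d$, without the logarithm.

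\bigskip

A bi-hole is a complete bipartite subgraph of the bipartite complement, so the question is an instance of the Zarankiewicz problem. The double count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} gives a $k$-subset of $B$ with at least $n\binom{n-\Delta}{k}/\binom nk$ common non-neighbors. Radhakrishnan and Ta-Shma~\cite{RT} use this method to bound the size of dispersers, which are graphs without large, possibly unbalanced, holes. This count is the closest relative of our lower bound, and the shortest earlier route to it that we know. Multiplying the inequalities~\eqref{eq:step} below gives the same quantity. What we save over the count is that each step compares single vertices, so there is no averaging over $k$-sets and there are no binomial coefficients to estimate.

\bigskip

Both techniques used here are classical. The analysis of our selection rule is that of the greedy covering algorithm of Johnson~\cite{Joh} and Lov\'asz~\cite{Lov}, with smallest degree in place of largest. Building sparse, well-connected graphs from random permutations goes back to Pinsker~\cite{Pin}. A first moment bound with constant $2+o(1)$ for holes in random regular graphs appears in Bal, Bennett, English, MacRury and Pra\l{}at~\cite{BBEMP}. Our contribution is to put these techniques in a form that proves the whole theorem directly, with no preprocessing of the graph and no threshold $N_0(\Delta)$.

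\section{Bounds on $f(n,\Delta)$}\label{sec:bounds}

We use two standard inequalities: $1+t\le e^t$ for real $t$, and $\binom nk\le(en/k)^k$ for $1\le k\le n$.

\subsection{Proof of Theorem~\ref{thm:lower}}

We choose vertices of $B$ one at a time and keep track of their common non-neighbors in $A$. Each new vertex costs only about a fraction $\Delta/n$ of the \emph{remaining} non-neighbors. Their number therefore decays geometrically rather than linearly, which is the source of the logarithm.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $x=c\log\Delta/\Delta$. As $\Delta\to\infty$ we have $x=\Delta^{-1+o(1)}$ and $c/(1-x)\to c<1$. Hence there is a $\Delta_0$, depending only on $c$, such that $\Delta\ge\Delta_0$ implies $0<x<1$ and $\Delta^{-c/(1-x)}\ge x$. Let $m=n-\Delta$, which we may assume is positive, and let $k=\lceil xm\rceil\le m$.

Consider an $n\times n$ bipartite graph with degrees at most $\Delta$ in $A$. Suppose that $0\le i<k$ and that distinct vertices $b_1,\dots,b_i\in B$ have been chosen. Let $X_i$ be the set of vertices of $A$ adjacent to none of them, so $X_0=A$. At most $\Delta|X_i|$ edges leave $X_i$, so one of the other $n-i$ vertices of $B$ has at most $\Delta|X_i|/(n-i)$ neighbors in $X_i$. Call it $b_{i+1}$. Then
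\begin{equation}\label{eq:step}
|X_{i+1}|\ge\Bigl(1-\frac{\Delta}{n-i}\Bigr)|X_i|=\Bigl(1+\frac{\Delta}{m-i}\Bigr)^{-1}|X_i|.
\end{equation}
The first step gives $|X_1|\ge m$. There are $k-1<xm$ further steps, and in each of them $m-i>(1-x)m$. By~\eqref{eq:step} and $1+t\le e^t$,
\[
|X_k|\ge m\exp\Bigl(-xm\cdot\frac{\Delta}{(1-x)m}\Bigr)=m\,\Delta^{-c/(1-x)}\ge xm.
\]
As $|X_k|$ is an integer, it is at least $k$. Any $k$ vertices of $X_k$ form a bi-hole with $\{b_1,\dots,b_k\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

A union of $\Delta$ perfect matchings satisfies the degree bound on both sides automatically, so we only have to rule out bi-holes.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k=\lceil 2n\log\Delta/\Delta\rceil$, and note that $1\le k\le n$. Choose $\Delta$ perfect matchings between $A$ and $B$ uniformly and independently. Let $G$ be their union, keeping one copy of any repeated edge.

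Fix $k$-sets $X\subseteq A$ and $Y\subseteq B$. In one matching, reveal the partners of the vertices of $X$ in turn. As long as no partner has fallen in $Y$, the next one is uniform on a set of at most $n$ vertices containing all of $Y$, so it falls in $Y$ with probability at least $k/n$. Thus $(X,Y)$ is a bi-hole of $G$ with probability at most
\[
(1-k/n)^{k\Delta}\le e^{-k^2\Delta/n}\le\Delta^{-2k}.
\]
Since $2\log\Delta\ge2\log4>e$, we have $en/k<\Delta$. The number of pairs $(X,Y)$ is therefore
\[
\binom nk^2\le(en/k)^{2k}<\Delta^{2k}.
\]
By the union bound, some $G$ has no bi-hole of size $k$, and hence no larger one. It follows that $f^*(n,\Delta)\le k-1<2n\log\Delta/\Delta$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusions}

Problem~4.2 of~\cite{ASSW} asks about the order of $f(n,\Delta)$ when $n$ lies between constant multiples of $\Delta/\log\Delta$ and $\Delta\log\Delta$. For $n\le\Delta$, the graph $K_{n,n}$ shows that $f(n,\Delta)=0$. For fixed $\varepsilon>0$, large $\Delta$ and $n\ge(1+\varepsilon)\Delta$, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the order is $\frac{\log\Delta}{\Delta}n$. The lower bound in this range also follows from~\cite{FK}.

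Our proof leaves the known gap between the constants $1$ and $2$. Perkins and Wang~\cite{PW} showed that local and low-degree algorithms cannot beat the constant $1$ in sparse random bipartite graphs, which suggests that a better lower bound would need a different kind of argument.

\begin{problem}
Is there a $\delta>0$ such that $f(n,\Delta)\ge(1+\delta)\frac{\log\Delta}{\Delta}n$ for every large $\Delta$ and every $n$ that is large in terms of $\Delta$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ASSW}
M.~Axenovich, J.-S.~Sereni, R.~Snyder and L.~Weber,
\emph{Bipartite independence number in graphs with bounded maximum degree},
SIAM J. Discrete Math. 35 (2021), 1136--1148; arXiv:2002.10930.

\bibitem{BBEMP}
D.~Bal, P.~Bennett, S.~English, C.~MacRury and P.~Pra\l{}at,
\emph{Zero forcing number of random regular graphs},
arXiv:1812.06477.

\bibitem{Cha}
D.~Chakraborti,
\emph{Extremal bipartite independence number and balanced coloring},
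European J. Combin. 113 (2023), 103750.

\bibitem{EMR}
S.~Ehard, E.~Mohr and D.~Rautenbach,
\emph{Biholes in balanced bipartite graphs},
arXiv:2004.03245.

\bibitem{FK}
U.~Feige and S.~Kogan,
\emph{Balanced coloring of bipartite graphs},
J. Graph Theory 64 (2010), 277--291.

\bibitem{Joh}
D.~S.~Johnson,
\emph{Approximation algorithms for combinatorial problems},
J. Comput. System Sci. 9 (1974), 256--278.

\bibitem{Kog}
S.~Kogan,
\emph{A note on a Caro--Wei bound for the bipartite independence number in graphs},
arXiv:2008.03730.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an,
\emph{On a problem of K.~Zarankiewicz},
Colloq. Math. 3 (1954), 50--57.

\bibitem{Lov}
L.~Lov\'asz,
\emph{On the ratio of optimal integral and fractional covers},
Discrete Math. 13 (1975), 383--390.

\bibitem{PW}
W.~Perkins and Y.~Wang,
\emph{On the hardness of finding balanced independent sets in random bipartite graphs},
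arXiv:2307.13921.

\bibitem{Pin}
M.~S.~Pinsker,
\emph{On the complexity of a concentrator},
Proc. 7th International Teletraffic Congress (1973), 318/1--318/4.

\bibitem{RT}
J.~Radhakrishnan and A.~Ta-Shma,
\emph{Bounds for dispersers, extractors, and depth-two superconcentrators},
SIAM J. Discrete Math. 13 (2000), 2--24.

\end{thebibliography}

\end{document}
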